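\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dbslash}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[A short proof of normality]{A short proof of the normality of Marsden-Weinstein reductions for quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Crawley-Boevey's theorem that the
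Marsden-Weinstein reductions attached to a quiver are normal.
The proof also shows that their natural scheme structure is reduced.
\end{abstract}
\maketitle

\section{Introduction}
The ground field $K$ is algebraically closed and has characteristic zero.
Extending the work of Kraft and Procesi \cite{KP} on conjugacy classes of
matrices, Crawley-Boevey \cite{CBn} showed that every Marsden-Weinstein
reduction of a space of quiver representations is a normal variety.
His proof rests on two earlier papers: the classification of the dimension
vectors of simple modules for deformed preprojective algebras \cite{CBmm},
and the decomposition theorem \cite{CBde}. To these it adds a dimension
estimate for the inverse image of each stratum, obtained from varieties of
module extensions. Here we give a proof which needs none of these three results.

Let $Q$ be a finite quiver, possibly with loops, and let $I$ be its set of
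vertices. An arrow $a$ runs from $t(a)$ to $h(a)$, and the double $\overline{Q}$
contains in addition an arrow $a^*$ running the other way.
For $\alpha\in\N^I$ put
\[
V=\Rep(\overline{Q},\alpha)=\bigoplus_{a\in\overline{Q}}
\Hom(K^{\alpha_{t(a)}},K^{\alpha_{h(a)}}),
\qquad
G=\GL(\alpha)=\prod_{i\in I}\GL(\alpha_i,K).
\]
Writing $\g$ for the Lie algebra of $G$, the moment map $\mu:V\to\g$ is given by
\[
\mu(x)_i=\sum_{a\in Q,\ h(a)=i}x_ax_{a^*}-\sum_{a\in Q,\ t(a)=i}x_{a^*}x_a .
\]
We view $\lambda\in K^I$ as a tuple of scalar matrices in $\g$, let
$Z=\mu^{-1}(\lambda)$ be the scheme-theoretic fibre, and set
\[
N=N_Q(\lambda,\alpha)=Z\dbslash G=\Spec K[Z]^G .
\]

\begin{theorem}\label{t:main}
For all $Q$, $\lambda$ and $\alpha$, the scheme $N_Q(\lambda,\alpha)$ is either
empty, or reduced, irreducible and normal.
\end{theorem}

The main theorem of \cite{CBn} is the normality of the underlying reduced
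variety, whose irreducibility was proved in \cite{CBde}.
Reducedness is left open in \cite{CBn}. Zhou \cite{Zhou} proved it for flat
$\mu$, using the normality theorem, and Craw and Yamagishi \cite{CY} proved it
for $\lambda=0$ and the imaginary roots of an extended Dynkin quiver.
We have not found the general case in the literature.

\medskip
Some notation is needed to explain the method. Let $\epsilon_i\in\Z^I$ be the
coordinate vectors, let $\alpha\cdot\beta=\sum_i\alpha_i\beta_i$, and put
\[
(\alpha,\beta)=2\,\alpha\cdot\beta-\sum_{a\in\overline{Q}}\alpha_{t(a)}\beta_{h(a)},
\qquad
p(\alpha)=1-\tfrac12(\alpha,\alpha).
\]
Thus $\frac12\dim V=\alpha\cdot\alpha-1+p(\alpha)$.
Vertices with $\alpha_i=0$ have no effect on $Z$ or $N$, and we discard them
whenever they appear. With this convention, $\ell$ denotes the number of loops in $Q$.

Borrowing a term used for divisors on surfaces, we call $\alpha\neq0$
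\emph{numerically connected} if
\[
(\beta,\gamma)<0\quad\text{whenever $\alpha=\beta+\gamma$ with $\beta,\gamma\in\N^I$ nonzero.}
\]
This condition takes the place of the root combinatorics in \cite{CBmm,CBde}.
It is weak enough that the theorem reduces to it by elementary operations,
and it is visibly inherited by the quivers which describe $N$ locally.
One can therefore prove, in a single induction, both that $Z$ is a complete
intersection and that $N$ is normal. The induction reaches everything except
the fixed points of $G$, so the only dimension to be estimated is that of the
nilpotent cone, and this cone is isotropic.

Three features of \cite{CBn} are retained: the induction by slices, the
extension of functions across a subset of codimension two in $Z$, and the use
of Kleinian singularities as base cases. Other debts are recorded where they occur.
Apart from general invariant theory and commutative algebra, we quote only the
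following classical facts, all of them also used in \cite{CBn}. The quiver with one vertex
and one loop counts as extended Dynkin.

\begin{itemize}
\item[(A)] The closed orbits in $V$ are those of the semisimple representations
of $\overline{Q}$; see \cite{LBP}.
\item[(B)] If $Q$ is connected and a nonzero $\alpha\in\N^I$ satisfies
$(\alpha,\epsilon_i)=0$ for all $i$, then $Q$ is extended Dynkin.
For an extended Dynkin quiver the form $(-,-)$ is positive semidefinite with
radical $\Z\delta$, where $\delta$ has positive components, one of which is $1$;
see \cite[\S1.2]{Kac}.
\item[(C)] If $Q$ is extended Dynkin, then
$N_Q(0,\delta)_{\mathrm{red}}\cong K^2/\Gamma$ for a finite subgroup $\Gamma$ of
$\SL(2,K)$, so it is a normal surface; see \cite{Kronheimer,CS} and \cite[\S8]{CBH}.
\end{itemize}

\medskip
The paper is arranged as follows. Section~\ref{s:nil} bounds the dimension of the
nilpotent cone, and Section~\ref{s:local} describes $N$ locally.
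Section~\ref{s:vertex} shows how to lower $\alpha$ at a vertex with
$(\alpha,\epsilon_i)>0$. Section~\ref{s:num} contains two numerical lemmas, and
the theorem is proved in Section~\ref{s:end}.

\section{The nilpotent cone}\label{s:nil}

Identify $\g$ with its dual by the trace pairing $\langle-,-\rangle$, and give
$V$ the $G$-invariant symplectic form
$\omega(x,y)=\sum_{a\in Q}\bigl(\tr(x_ay_{a^*})-\tr(x_{a^*}y_a)\bigr)$.
If $\xi x$ denotes the action of $\xi\in\g$ on $x\in V$, then
\begin{equation}\label{e:mu}
\langle\mu(x),\xi\rangle=\tfrac12\,\omega(\xi x,x),
\qquad
\langle d\mu_x(v),\xi\rangle=\omega(\xi x,v).
\end{equation}
As $Z$ is $G$-stable, this gives
\begin{equation}\label{e:perp}
\g x\subseteq T_xZ=(\g x)^\perp\qquad(x\in Z).
\end{equation}

Let $\pi:Z\to N$ be the quotient morphism. The fixed space $V^G$ consists of the
representations in which loops act as scalars and all other arrows as zero, so
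it has dimension $2\ell$. The next bound is a special case of
\cite[Corollary~6.4]{CBn}, and for quivers without loops it goes back to Lusztig
\cite{Lusztig}. We prove it by an isotropy argument of a familiar kind; compare \cite{Ginzburg}.

\begin{lemma}\label{l:nil}
Let $\lambda=0$. Then $F=\pi(V^G)$ is closed in $N$ of dimension $2\ell$, and
\[
\dim\pi^{-1}(F)\le\alpha\cdot\alpha-1+p(\alpha)+\ell .
\]
\end{lemma}

\begin{proof}
We have $V=V^G\oplus V_0$, where $V_0$ is the symplectic submodule in which all
loops have trace zero. Adding an element of $V^G$ to $x$ does not change
$\mu(x)$, so $Z=V^G\times(Z\cap V_0)$. Hence $F$ is a closed copy of $V^G$, and
$\pi^{-1}(F)=V^G\times\Lambda$ as sets, where $\Lambda$ consists of the points of
$Z$ with $0$ in their orbit closure. We must show that $\dim\Lambda\le\frac12\dim V_0$.

For a one-parameter subgroup of the diagonal torus of $G$, let $V^+$ be the sum
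of its weight spaces of positive weight. This is an isotropic subspace of $V_0$,
and only finitely many subspaces arise in this way. By the Hilbert-Mumford
criterion, $\Lambda$ is the union of the sets $GY$ with $Y=(Z\cap V^+)_{\mathrm{red}}$.

The differential of the action map $G\times Y\to V_0$ at $(1,y)$ has image
$\g y+T_yY$. Both summands are orthogonal to $\g y$ by \eqref{e:perp}, and
$T_yY\subseteq V^+$ is isotropic. So the image is isotropic. By equivariance, the
differential has rank at most $\frac12\dim V_0$ at every point. In characteristic
zero this implies $\dim GY\le\frac12\dim V_0$.
\end{proof}

\section{Local quivers}\label{s:local}

We use Luna's Fundamental Lemma \cite[p.~94]{Luna} in the following form.
Let $\phi:X\to Y$ be a morphism of smooth affine varieties, equivariant for a
reductive group $R$. Suppose that $\phi$ is \'etale at $x$ and injective on $Rx$,
and that $Rx$ and $R\phi(x)$ are closed. Then, over a neighbourhood of the image of
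$x$ in $X\dbslash R$, the map $X\dbslash R\to Y\dbslash R$ is \'etale and
$X\to Y\times_{Y\dbslash R}X\dbslash R$ is an isomorphism.
By base change, for every closed $R$-stable subscheme $Y'\subseteq Y$ containing
$\phi(x)$, the map $\phi^{-1}(Y')\dbslash R\to Y'\dbslash R$ is \'etale at the image of $x$.

The lemma below is the local description of \cite[\S4]{CBn}; see also
\cite{BS,HSS,Zhou}. We give a full proof. The slice is the one used in \cite{CBn},
but a count of multiplicities replaces the theory of symplectic bimodules.

\begin{lemma}\label{l:slice}
Let $x\in Z$ have closed orbit. There are a quiver $Q'$ and a dimension vector
$\kappa$ such that the following hold, where $V'$, $Z'$, $N'$ are the schemes
attached to $(Q',0,\kappa)$.
\begin{enumerate}
\item The points $\pi(x)\in N$ and $0\in N'$ have a common \'etale neighbourhood.
\item $\dim_xZ-\alpha\cdot\alpha=\dim_0Z'-\kappa\cdot\kappa$ and
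$\dim V'=\dim V-2\dim Gx$.
\item $p(\kappa)=p(\alpha)$, and if $\alpha$ is numerically connected then so is $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A) we have $x\cong\bigoplus_{r\in I'}S_r^{\kappa_r}$ with the $S_r$ simple and
pairwise non-isomorphic, say of dimension vectors $\beta^{(r)}$. The stabilizer of
$x$ is $H=\GL(\kappa)$. Let $\h$ be its Lie algebra and let $T=\g x$, an isotropic
subspace by \eqref{e:perp}. Choose $H$-module decompositions
\[
\g=\h\oplus\m,\qquad T^\perp=T\oplus W.
\]
Then $W$ is symplectic and $T$ is Lagrangian in $W^\perp$. The projections $P$ of
$W^\perp$ onto $T$ with Lagrangian kernel are those satisfying
$\omega(Pu,v)+\omega(u,Pv)=\omega(u,v)$. They form an affine space, in which the
reductive group $H$ has a fixed point. Thus $V=T\oplus W\oplus L$ with $L$ an
isotropic $H$-submodule, orthogonal to $W$ and dual to $T$.

We first identify $W$. Put $E_{rs}=\Hom(K^{\kappa_r},K^{\kappa_s})$. Since
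$T\cong\g/\h\cong L$, and $K^{\alpha_i}$ contains $\beta^{(r)}_i$ copies of
$K^{\kappa_r}$, in the Grothendieck group of $H$-modules we have
\[
[W]=[V]-2[\g]+2[\h]
=\sum_r2p(\beta^{(r)})[E_{rr}]-\sum_{r\neq s}(\beta^{(r)},\beta^{(s)})[E_{rs}].
\]
For $r\ne s$ the module $E_{rs}$ is simple and occurs in no other term, so
$(\beta^{(r)},\beta^{(s)})\le0$. The same formula with $S_r$ in place of $x$ shows
that $p(\beta^{(r)})\ge0$. Let $Q'$ have vertex set $I'$, with $p(\beta^{(r)})$ loops at
$r$ and $-(\beta^{(r)},\beta^{(s)})$ arrows joining $r$ and $s$.
Then $W\cong V'$ as $H$-modules. The linear map $\epsilon_r\mapsto\beta^{(r)}$
preserves the forms $(-,-)$, takes $\kappa$ to $\alpha$, and takes nonzero elements
of $\N^{I'}$ to nonzero elements of $\N^I$. This proves (3) and the formula for $\dim V'$.

The symplectic form of $V'$, carried over to $W$, is $\omega(gu,v)$ for a
self-adjoint $H$-automorphism $g$ of $W$. If $f$ is a square root of $g$ which is a
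polynomial in $g$, then $\omega(gu,v)=\omega(fu,fv)$. We may therefore identify $W$
with $V'$ as a symplectic $H$-module.

Now let $S=x+(W\oplus L)$ and consider the maps
\[
\psi:G\times^HS\to V,\qquad\phi:S\to W\oplus\m^*,
\]
where $\psi$ is given by the action, and $\phi$ sends $y=x+w+l$ to
$(w,(\mu(y)-\lambda)|_\m)$. The map $\psi$ is \'etale at $[1,x]$ because
$V=T\oplus W\oplus L$. By \eqref{e:mu}, the differential of $\phi$ at $x$ sends $w+l$ to
$(w,\ \xi\mapsto\omega(\xi x,l))$, so $\phi$ is \'etale at $x$.
For $\xi\in\h$ we have $\xi x=0$, and $L$ is orthogonal to $W\oplus L$, so
\eqref{e:mu} also gives
\[
\langle\mu(x+w+l)-\lambda,\xi\rangle=\tfrac12\,\omega(\xi w,w).
\]
The right hand side is the moment map of $V'$. Hence, as schemes,
\[
\psi^{-1}(Z)=G\times^H(Z\cap S),\qquad\phi^{-1}(Z'\times0)=Z\cap S.
\]
It follows that $\dim_xZ=\dim G/H+\dim_0Z'$, which completes (2).
Luna's lemma, applied to $\psi$ and to $\phi$, shows that the maps from
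$(Z\cap S)\dbslash H$ to $N$ and to $N'$ are \'etale at the image of $x$. This is (1).
\end{proof}

\section{Reduction at a vertex}\label{s:vertex}

Let $\ell_i$ be the number of loops of $Q$ at $i$, and let $n_i$ be the sum of the
$\alpha_{t(a)}$ over the arrows $a\in\overline{Q}$ with $h(a)=i\neq t(a)$. Then
\begin{equation}\label{e:vertex}
(\alpha,\epsilon_i)=2(1-\ell_i)\alpha_i-n_i .
\end{equation}
Part (1) of the next lemma comes from the reflection functors of \cite{CBH}.
Part (2) is known for the reduced varieties \cite{CBde}; for its role when $\mu$ is flat
see \cite{Su,Zhou}.

\begin{lemma}\label{l:vertex}
Suppose that $(\alpha,\epsilon_i)>0$.
\begin{enumerate}
\item If $\lambda_i\neq0$, then $N_Q(\lambda,\alpha)$ is empty or isomorphic to
$N_Q(\lambda',\alpha-(\alpha,\epsilon_i)\epsilon_i)$ for some $\lambda'$.
\item If $\lambda_i=0$, then $N_Q(\lambda,\alpha)\cong N_Q(\lambda,\alpha-\epsilon_i)$.
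\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\alpha_i$, $n=n_i$ and $c=\lambda_i$. By \eqref{e:vertex} there is no loop at
$i$, and $2k>n$. The substitution $(x_a,x_{a^*})\mapsto(x_{a^*},-x_a)$ reverses an
arrow without changing $Z$, so we may assume that all arrows of $Q$ at $i$ point
towards $i$. They combine into a matrix $B:K^n\to K^k$, and their reverses into
$A:K^k\to K^n$. The equation at $i$ is $BA=c1$. The other equations involve $A$ and $B$
only through sums of diagonal blocks of $X=AB$.

By the fundamental theorems of invariant theory \cite[Chapter~11]{Procesi},
$K[A,B]^{\GL(k)}$ is generated by the entries of $X$, and the ideal of relations is
generated by the minors of size $k+1$. So
$Y(k,c)=\{BA=c1\}\dbslash\GL(k)$ is a closed subscheme of $\Mat(n,K)$.
Since taking invariants is exact, $N$ is obtained from $Y(k,c)$ by adjoining the
remaining arrows, imposing the remaining equations, and dividing by the remaining
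factors of $G$.

(1) If $k>n$ then $Y(k,c)$ is empty. Otherwise the scheme $\{BA=c1\}$ is smooth,
since $B$ is surjective at each of its points. Thus $Y(k,c)$ is reduced, and it consists of the
matrices $cP$ with $P$ idempotent of rank $k$. The translation $X\mapsto X-c1$
identifies it with $Y(n-k,-c)$, and changes the remaining equations only by scalar
matrices. Finally, $n-k=\alpha_i-(\alpha,\epsilon_i)$.

(2) By exactness, the invariants in the ideal generated by the entries of $BA$ are
the functions $\tr(\theta BA)$, with $\theta(A,B)$ an equivariant polynomial map to
$\Mat(k,K)$. The first fundamental theorem, applied with one more vector and one
more covector, shows that such maps are generated over the invariants by $1$ and the
$BEA$ with $E\in\Mat(n,K)$. Now $\tr(BA)=\tr X$ and $\tr(BEABA)=\tr(EX^2)$. Hence
the ideal of $Y(k,0)$ is generated by $\tr X$, the entries of $X^2$, and the minors
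of size $k+1$. This description holds for every $k\ge0$.

To see that $Y(k,0)=Y(k-1,0)$, it remains to show that if $X$ is an $n\times n$ matrix over a
commutative $K$-algebra with $X^2=0$ and $\tr X=0$, then its minors of size $k$ vanish.
We may assume $k\le n$. For an indeterminate $z$, the matrix $1+zX$ has inverse $1-zX$,
and it has determinant $1$ by Newton's identities. By Jacobi's identity for
complementary minors, each of its minors of size $k$ is, up to sign, a minor of
size $n-k$ of $1-zX$. Such a minor has degree at most $n-k<k$ in $z$. So the coefficient of
$z^k$, which is the corresponding minor of $X$, is zero.
\end{proof}

\section{Numerically connected dimension vectors}\label{s:num}

The first lemma is a form of Kac's inequality for the fundamental region \cite{Kac}.

\begin{lemma}\label{l:kac}
Suppose that $Q$ is connected and $(\alpha,\epsilon_i)\le0$ for all $i$. Then
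$\alpha$ is numerically connected, or $Q$ is extended Dynkin and $\alpha$ is a
multiple of $\delta$.
\end{lemma}

\begin{proof}
Let $\alpha=\beta+\gamma$ with $\beta,\gamma\in\N^I$ nonzero, and put
$b_i=\beta_i/\alpha_i\in[0,1]$. Expanding both sides, one finds
\[
(\beta,\gamma)=\sum_ib_i(1-b_i)\,\alpha_i\,(\alpha,\epsilon_i)
-\sum_{a\in Q}\alpha_{h(a)}\alpha_{t(a)}\,(b_{h(a)}-b_{t(a)})^2 .
\]
No term makes a positive contribution. If all of them vanish, then the $b_i$ have a common value,
which is neither $0$ nor $1$. In that case $(\alpha,\epsilon_i)=0$ for all $i$, and (B) applies.
\end{proof}

\begin{lemma}\label{l:cases}
If $\alpha$ is numerically connected, then one of the following holds.
\begin{itemize}
\item[(a)] $Q$ has one vertex and no arrows, and $\alpha=1$.
\item[(b)] There is a loop at a vertex $i$ with $\alpha_i=1$.
\item[(c)] For some $i$ we have $(\alpha,\epsilon_i)=1$, and $\alpha-\epsilon_i$ is
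numerically connected.
\item[(d)] $p(\alpha)=\ell+1$, and either $Q$ is extended Dynkin and $\alpha=\delta$, or
$\alpha=(2,1)$ and $Q$ consists of a loop at the first vertex and one arrow joining the
two vertices.
\item[(e)] $p(\alpha)\ge\ell+2$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypothesis forces $Q$ to be connected. Assume that (a) and (b) fail. Then
$\alpha$ is not a coordinate vector, so $(\alpha-\epsilon_i,\epsilon_i)<0$ for all $i$.

Suppose that $(\alpha,\epsilon_i)>0$ for some $i$. Then $\ell_i=0$, and
$(\alpha,\epsilon_i)=2+(\alpha-\epsilon_i,\epsilon_i)$ must be $1$. If
$\alpha-\epsilon_i=\beta+\gamma$ with $\beta,\gamma\in\N^I$ nonzero, then
$(\beta,\epsilon_i)+(\gamma,\epsilon_i)=-1$, so by symmetry we may assume that
$(\gamma,\epsilon_i)\ge0$. Thus $(\beta,\gamma)\le(\beta+\epsilon_i,\gamma)<0$, and (c) holds.

Suppose instead that $(\alpha,\epsilon_i)\le0$ for all $i$. We have
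$2(p(\alpha)-\ell-1)=\sum_ic_i$, where
\[
c_i=-\alpha_i\,(\alpha,\epsilon_i)-2\ell_i=2(\ell_i-1)(\alpha_i^2-1)+\alpha_in_i-2 .
\]
If $\ell_i=0$, the first expression shows that $c_i\ge0$. At the other vertices
$\alpha_i\ge2$. If $\ell_i\ge2$, then $c_i>0$. If $\ell_i=1$, then
$n_i=-(\alpha-\epsilon_i,\epsilon_i)\ge1$, so $c_i\ge0$, with equality only for
$\alpha_i=2$ and $n_i=1$.

Thus (e) holds unless all the $c_i$ vanish. Suppose that they do. If there are no loops,
then (B) shows that $Q$ is extended Dynkin and $\alpha=m\delta$, and $m=1$ because
$(\delta,\delta)=0$. If there is a loop at $i$, then $\ell_i=1$, $\alpha_i=2$, and $i$ has a single
neighbour $j$, joined to it by one arrow, with $\alpha_j=1$. As (b) fails, $\ell_j=0$. Now
$c_j=0$ says that $n_j=2$, so $j$ meets no other arrow. Either way (d) holds.
\end{proof}

\section{Completion of the proof}\label{s:end}

Normal schemes are understood to be reduced. Recall that normality and local
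dimension pass in both directions along \'etale morphisms.

\begin{proposition}\label{p:main}
Let $\alpha$ be numerically connected and let $\lambda=0$. Then
\begin{enumerate}
\item $\ell\le p(\alpha)$;
\item $Z$ is a complete intersection of dimension $d=\alpha\cdot\alpha-1+2p(\alpha)$,
and $\dim N\le2p(\alpha)$;
\item $N$ is normal.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim V$, for all quivers at once, and refer to the cases of
Lemma~\ref{l:cases}. Case (a) is trivial. In case (b), deleting the loop leaves
$\alpha$ numerically connected and lowers both $\ell$ and $p(\alpha)$ by one. The loop
and its reverse do not occur in $\mu$, so deleting them removes a factor $K^2$ from $N$. In case (c),
passing to $\alpha-\epsilon_i$ lowers $\dim V$ by $2n_i=4\alpha_i-2$. It changes neither
$\ell$ nor $p$, and by Lemma~\ref{l:vertex} it does not change $N$. So in cases (b) and
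(c), assertions (1) and (3) follow by induction. In cases (d) and (e), assertion (1) is given.

Next we prove (2) in all cases. Let $F$ be as in Lemma~\ref{l:nil} and let
$U=N\setminus F$. If $x\in\pi^{-1}(U)$ has closed orbit, then $x\notin V^G$, so $\dim Gx>0$.
The inductive hypothesis therefore applies to the pair $(Q',\kappa)$ of Lemma~\ref{l:slice}.
It follows that $U$ is normal of dimension at most $2p(\alpha)$, and that $\dim_xZ=d$.
An irreducible component of $Z$ is closed and $G$-stable, so if it meets $\pi^{-1}(U)$
then it contains such an $x$, and has dimension at most $d$. On the other hand,
Lemma~\ref{l:nil} gives
\begin{equation}\label{e:codim}
\dim\pi^{-1}(F)\le d-(p(\alpha)-\ell),\qquad\dim F=2\ell .
\end{equation}
In view of (1), we get $\dim Z\le d$ and $\dim N\le2p(\alpha)$. Since
$\sum_i\tr\mu(x)_i=0$, the scheme $Z$ is defined in $V$ by
$\alpha\cdot\alpha-1=\dim V-d$ equations. These therefore form a regular sequence,
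proving (2).

It remains to prove (3) in cases (d) and (e). On a Cohen-Macaulay scheme such as $Z$,
restriction of functions to the complement of a closed subset is injective if the
subset has codimension at least one, and bijective if it has codimension at least two
\cite[5.10.2, 5.10.5]{EGA}. We apply this to $\pi^{-1}(F)$ and take invariants.
By \eqref{e:codim}, the map
\[
K[N]\to\Gamma(U,\mathcal{O}_U)
\]
is bijective in case (e) and injective in case (d). As $U$ is normal, the target is a
finite product of integrally closed domains. This settles case (e), and shows that $N$
is reduced in case (d).

In case (d) it is now enough to identify the variety $N$. If $Q$ is extended Dynkin,
this is done by (C). Otherwise $Z$ is given by $[X,Y]+uv=0$ and $vu=0$, where $X,Y$ are
$2\times2$ matrices, $u$ is a column and $v$ is a row. Dividing by $\GL(1)$ leaves the
pairs $(X,Y)$ with $\det[X,Y]=0$. Let $X_0,Y_0$ be the trace-free parts of $X,Y$. It is
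classical that the invariants of two $2\times2$ matrices form a polynomial ring in
\[
\tr X,\quad\tr Y,\quad f=\tr X_0^2,\quad g=\tr Y_0^2,\quad h=\tr X_0Y_0,
\]
and one computes that $\det[X,Y]=fg-h^2$. So $N$ is the product of $K^2$ with the
quadric cone $fg=h^2$, which is normal.
\end{proof}

\begin{corollary}\label{c:lambda}
If $\alpha$ is numerically connected and $\lambda\cdot\alpha=0$, then
$N_Q(\lambda,\alpha)$ is nonempty, irreducible and normal, and
$\dim N_Q(\lambda,\alpha)=\dim N_Q(0,\alpha)\le2p(\alpha)$.
\end{corollary}

\begin{proof}
Normality follows from Lemma~\ref{l:slice} and the proposition. The ring
$K[N_Q(0,\alpha)]$ is normal and $\N$-graded with $K$ in degree zero, so it is a domain.
Since $\lambda\cdot\alpha=0$, the fibre $\mu^{-1}(\lambda)$ is defined by
$\alpha\cdot\alpha-1$ polynomials whose leading forms are the regular sequence defining
$\mu^{-1}(0)$. Hence $\gr K[\mu^{-1}(\lambda)]=K[\mu^{-1}(0)]$ for the filtration by
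degree, and taking invariants gives $\gr K[N_Q(\lambda,\alpha)]=K[N_Q(0,\alpha)]$.
So $K[N_Q(\lambda,\alpha)]$ is a domain of the same dimension.
\end{proof}

Only the multiples of $\delta$ still need an argument. We treat them by adding a
framing vertex, a device of Gan and Ginzburg \cite{GG} which is also used in
\cite[Proposition~3.1]{CY}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use induction on $\sum_i\alpha_i$, the case $\alpha=0$ being trivial. The scheme $N$
is the product of the schemes attached to the components of $Q$, and products of
irreducible normal varieties over $K$ are irreducible and normal. So we may assume that
$Q$ is connected. We may assume that $\lambda\cdot\alpha=0$, since otherwise taking
traces shows that $Z$ is empty. By Lemma~\ref{l:vertex} we may assume that
$(\alpha,\epsilon_i)\le0$ for all $i$. Lemma~\ref{l:kac} and Corollary~\ref{c:lambda}
now leave only the case in which $Q$ is extended Dynkin and $\alpha=m\delta$.

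Choose a vertex $o$ with $\delta_o=1$. Form $\widehat{Q}$ by adding a vertex $\infty$ and
an arrow from $\infty$ to $o$, and put $\lambda_\infty=0$ and
$\widehat\alpha=m\delta+\epsilon_\infty$. Then $p(\widehat\alpha)=m$. If $\widehat\alpha$
is a sum of two nonzero dimension vectors, then one of them, say $\beta$, vanishes at
$\infty$, and
\[
(\beta,\widehat\alpha-\beta)=-\beta_o-(\beta,\beta)<0
\]
by (B). Thus $\widehat\alpha$ is numerically connected, and by Corollary~\ref{c:lambda} the scheme
$\widehat{N}=N_{\widehat{Q}}(\lambda,\widehat\alpha)$ is an irreducible normal variety
of dimension at most $2m$. Setting the new arrow and its reverse equal to zero embeds
$N$ in $\widehat{N}$ as a closed subscheme.

The vector $\delta$ is also numerically connected, since
$(\beta,\delta-\beta)=-(\beta,\beta)$. By Corollary~\ref{c:lambda} and (C),
$N_Q(\lambda,\delta)$ has dimension $2$. The direct sum morphism
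$N_Q(\lambda,\delta)^m\to N$ has finite fibres by (A), because a semisimple
representation has only finitely many direct summands up to isomorphism.
Hence $\dim N\ge2m$. Every proper closed subscheme of $\widehat{N}$ has smaller
dimension than this, so $N=\widehat{N}$.
\end{proof}

\end{document}
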